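\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\def\C{\mathbb C}
\def\Dom{\mathcal D}
\def\KK{\mathcal K}
\def\L{\mathscr L}
\def\RR{\mathcal R}
\def\Sing{\mathcal E}
\def\m{\mathfrak m}
\def\minus{\backslash}
\DeclareMathOperator{\bgres}{bg-res}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\resolv}{res}

\begin{document}
\title[Minimal growth by comparison of extensions]{Sectors of minimal growth for cone operators by comparison of extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the necessary and sufficient condition, due to Gil, Krainer, and Mendoza, for a closed extension of an elliptic cone operator or of its model operator to admit a given sector of minimal growth. Both cases follow from one identity relating the resolvents of two extensions.
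\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to simplify the proof of the criterion of Gil, Krainer, and Mendoza \cite{GKM1} for sectors of minimal growth of an elliptic cone operator $A$ and of its model operator $A_\wedge$. A closed extension of $A$ is specified by a domain $\Dom$ between $\Dom_{\min}$ and $\Dom_{\max}$, and the quotient of the latter two spaces has finite dimension, see Lesch \cite{Le97}. The criterion expresses the estimate $\|(A_\Dom-\lambda)^{-1}\|\leq C/|\lambda|$ through a bound on a family of projections in this quotient. It has two versions, \cite[Theorem 8.7]{GKM1} for $A_\wedge$ and \cite[Theorem 9.4]{GKM1} for $A$. We prove both in full, as Theorems \ref{ThmWedge} and \ref{ThmM}.

Rays of minimal growth are the starting point of Seeley's construction of complex powers \cite{Seeley}. For cone operators they are obtained in \cite{GKM2} from a condition on the principal symbol together with a minimal growth hypothesis on $A_\wedge$. The same kind of hypothesis appears in the work of Krainer \cite{Kr07} on boundary problems and of Schrohe and Seiler \cite{SS18} on the $H_\infty$-calculus. The criterion is a general means of checking it.

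The proof in \cite{GKM1} writes the resolvent in terms of a canonical left inverse $B_{\min}(\lambda)$ and a canonical right inverse $B_{\max}(\lambda)$. For $A_\wedge$ it uses the smoothness of these families, obtained from vector bundles of kernels, and their behavior under dilations. Since $B_{\max}(\lambda)$ is not homogeneous, a correction term has to be computed (Proposition 8.13 and Lemma 8.16 there) and then removed again in the proof of necessity. A parallel argument treats $A$. The criterion was later recast as a condition on limit sets in a Grassmannian, see \cite[Section 4]{GKM3} and \cite[Section 2]{GKM4}. Those papers take the original theorem as their input, and we know of no other proof of it.

We compare $A_\Dom$ with a second extension $A_{\Dom_0}$ instead. Let $B$, $B_0$ be their resolvents at $\lambda$, let $P$, $P_0$ be the projections on the kernel of $A-\lambda$ in $\Dom_{\max}$ along $\Dom$, $\Dom_0$, and let $\pi$ be the orthogonal projection in $\Dom_{\max}$ with kernel $\Dom_{\min}$. Then
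\begin{equation*}
P=I-B(A-\lambda),\qquad B=B_0-P_0(\pi P\pi)B_0.
\end{equation*}
The first formula bounds $\pi P\pi$ by $B$, and the second bounds $B$ by $\pi P\pi$ and $B_0$. As $\Dom_0$ may be chosen anew for each $\lambda$, no regularity or homogeneity of $B_0$ has to be established. For the model operator a suitable $\Dom_0$ is supplied by the very definition of the background resolvent set, and $B_{\min}$, $B_{\max}$ never appear.

The use of a reference extension, including the first formula above, is classical. It belongs to the extension theory of Kre\u{\i}n, Vishik, Birman, and Grubb, see \cite{Gr68} and the survey \cite[Section 5]{Gr10}. The second formula is the resolvent formula of \cite[Section 5]{GKM1} with both one-sided inverses replaced by $B_0$, and the rescaling we use also comes from \cite{GKM1}. What we add is the observation that, once the problem is rescaled to $|\lambda|=1$ and the reference extension is left free, the two formulas make the rest of the analysis unnecessary.

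\medskip
The note is organized as follows. Section \ref{sec-Definitions} contains the definitions, and Section \ref{sec-Comparison} the comparison of two extensions. The criterion for $A_\wedge$ is deduced in Section \ref{sec-Model}, and that for $A$ in Section \ref{sec-M}. The proofs rely on no result of \cite{GKM1}, and use neither ellipticity nor Fredholm theory.

We keep the notation of \cite{GKM1}, and quote that paper with the numbering of its arXiv version. In particular, $\pi_{V,W}$ is the projection on $V$ along $W$, and $\hat\lambda=\lambda/|\lambda|$.

\section{Definitions and conventions}\label{sec-Definitions}

Let $M$ be a compact manifold with boundary $Y$, let $x$ be a defining function for $Y$, and let $E\to M$ be a Hermitian vector bundle with a Hermitian connection. A cone operator $A\in x^{-m}\Diff^m_b(M;E)$, $m>0$, is a differential operator on the interior of $M$ which near $Y$ has the form
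\begin{equation*}
A=x^{-m}\sum_{k+|\alpha|\leq m}a_{k\alpha}(x,y)D_y^\alpha(xD_x)^k,
\end{equation*}
with coefficients smooth up to $x=0$. Replacing $a_{k\alpha}(x,y)$ by $a_{k\alpha}(0,y)$ gives the model operator $A_\wedge$ on $Y^\wedge=[0,\infty)\times Y$, acting on sections of the pull-back of $E|_Y$. Fix a positive $b$-density $\m$ on $M$ of the form $\frac{dx}{x}\otimes\m_Y$ near $Y$, and use this product density on all of $Y^\wedge$. We write $H=x^{-m/2}L^2_b$ for the $L^2$ space of sections with respect to $x^m\m$, over $M$ or $Y^\wedge$ as the case may be. Norms without a subscript are those of $H$ and $\L(H)$.

On $Y^\wedge$ let $\kappa_\varrho u(x,y)=\varrho^{m/2}u(\varrho x,y)$, $\varrho>0$. On $M$, fix a vector field equal to $x\partial_x$ near $Y$. Let $\kappa_\varrho$ be the pull-back by its flow at time $\log\varrho$, using parallel transport in $E$, multiplied by the square root of the Jacobian with respect to $x^m\m$. In both cases $\kappa_\varrho$ is unitary on $H$, acts on distributions, and maps the space $C_0^\infty$ of test sections in the interior onto itself. Put
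\begin{equation*}
A_\varrho=\varrho^{-m}\kappa_\varrho^{-1}A\kappa_\varrho.
\end{equation*}
On $Y^\wedge$ the dilations commute with $xD_x$ and $D_y$, so
\begin{equation}\label{Homogeneity}
(A_\wedge)_\varrho=A_\wedge.
\end{equation}

The following definitions apply to $A_\wedge$ and $A_\varrho$ as well as to $A$; the resulting objects then carry the subscript $\wedge$ or $\varrho$. The space $\Dom_{\max}=\{u\in H:Au\in H\}$ is a Hilbert space with the norm $\|u\|_A=(\|u\|^2+\|Au\|^2)^{1/2}$. In it, $\Dom_{\min}$ is the closure of $C_0^\infty$, $\Sing_{\max}$ is the orthogonal complement of $\Dom_{\min}$, and $\pi_{\max}$ is the orthogonal projection on $\Sing_{\max}$.

A \emph{domain} is a subspace $\Dom$ with $\Dom_{\min}\subset\Dom\subset\Dom_{\max}$. The resolvent set $\resolv A_\Dom$ consists of the $\lambda$ for which $A-\lambda:\Dom\to H$ has an inverse $B_\Dom(\lambda)\in\L(H)$. By the Neumann series this set is open and $B_\Dom(\lambda)$ is locally bounded on it. The \emph{background resolvent set} is
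\begin{equation*}
\bgres A=\bigcup_{\Dom}\resolv A_\Dom,
\end{equation*}
the union being over all domains.

Let $\KK_\lambda$ be the kernel of $A-\lambda$ on $\Dom_{\max}$. If $\lambda\in\resolv A_\Dom$, then $I-B_\Dom(\lambda)(A-\lambda)$ maps $\Dom_{\max}$ into $\KK_\lambda$, is the identity on $\KK_\lambda$, and has kernel $\Dom$. Hence $\Dom_{\max}=\KK_\lambda\oplus\Dom$ and
\begin{equation}\label{Projection}
\pi_{\KK_\lambda,\Dom}=I-B_\Dom(\lambda)(A-\lambda).
\end{equation}

For a closed sector $\Lambda\subset\C$ with vertex $0$, possibly a ray, let $\Lambda_R=\{\lambda\in\Lambda:|\lambda|\geq R\}$. One calls $\Lambda$ a \emph{sector of minimal growth} for $A_\Dom$ if, for some $R>0$, $\Lambda_R\subset\resolv A_\Dom$ and $|\lambda|\,\|B_\Dom(\lambda)\|$ is bounded on $\Lambda_R$. Since $AB_\Dom(\lambda)=I+\lambda B_\Dom(\lambda)$, it is equivalent to ask that $B_\Dom(\lambda)$ be bounded in $\L(H,\Dom_{\max})$ on $\Lambda_R$.

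\section{Comparison of two extensions}\label{sec-Comparison}

In this section $A$ may be either the operator on $M$ or the model operator. Let $\lambda\ne0$ and $\varrho=|\lambda|^{1/m}$. The map $\kappa_\varrho^{-1}$ is an isomorphism $\Dom_{\max}\to\Dom_{\varrho,\max}$ preserving $C_0^\infty$, so it carries the domains of $A$ bijectively to those of $A_\varrho$. Moreover,
\begin{equation*}
A_\varrho-\hat\lambda=|\lambda|^{-1}\kappa_\varrho^{-1}(A-\lambda)\kappa_\varrho.
\end{equation*}
Thus $\lambda\in\resolv A_\Dom$ if and only if $\hat\lambda\in\resolv A_{\varrho,\kappa_\varrho^{-1}\Dom}$, and then, $\kappa_\varrho$ being unitary,
\begin{equation}\label{Scaling}
\|B_{\varrho,\kappa_\varrho^{-1}\Dom}(\hat\lambda)\|=|\lambda|\,\|B_\Dom(\lambda)\|.
\end{equation}
For such $\lambda$ we define three numbers:
\begin{align*}
r_\Dom(\lambda)&=|\lambda|\,\|B_\Dom(\lambda)\|,\\
\beta(\lambda)&=\inf\{r_{\Dom_0}(\lambda):\Dom_0\text{ a domain with }\lambda\in\resolv A_{\Dom_0}\},\\
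p_\Dom(\lambda)&=\big\|\pi_{\varrho,\max}\,\pi_{\KK_{\varrho,\hat\lambda},\kappa_\varrho^{-1}\Dom}\big|_{\Sing_{\varrho,\max}}\big\|_{\L(\Dom_{\varrho,\max})}.
\end{align*}
The last one is the quantity that occurs in the criterion. The function $\beta$ does not depend on $\Dom$ and is defined on all of $\bgres A\minus0$.

\begin{proposition}\label{Comparison}
For every domain $\Dom$ and every $\lambda\in\resolv A_\Dom\minus0$,
\begin{equation*}
p_\Dom(\lambda)\leq2+4r_\Dom(\lambda),\qquad
r_\Dom(\lambda)\leq\beta(\lambda)+\big(1+2\beta(\lambda)\big)^2p_\Dom(\lambda).
\end{equation*}
\end{proposition}

\begin{proof}
By \eqref{Scaling} and the definition of $p_\Dom$, none of the three numbers changes when $(A,\Dom,\lambda)$ is replaced by $(A_\varrho,\kappa_\varrho^{-1}\Dom,\hat\lambda)$. So we may assume that $|\lambda|=1$. The triangle inequality then gives, for $u\in\Dom_{\max}$,
\begin{equation}\label{Triangle}
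\|(A-\lambda)u\|\leq2\|u\|_A,\qquad\|u\|_A\leq2\|u\|+\|(A-\lambda)u\|.
\end{equation}
Write $B=B_\Dom(\lambda)$, $P=\pi_{\KK_\lambda,\Dom}$, $r=\|B\|$, and $\pi=\pi_{\max}$, so that $p_\Dom(\lambda)$ is the norm of $\pi P\pi$ on $\Dom_{\max}$. From \eqref{Projection} and \eqref{Triangle} we get
\begin{equation}\label{Bounds}
\|Pu\|\leq(1+2r)\|u\|_A,\qquad\|Bf\|_A\leq(1+2r)\|f\|
\end{equation}
for $u\in\Dom_{\max}$ and $f\in H$. Since $(A-\lambda)Pu=0$, \eqref{Triangle} also gives $\|Pu\|_A\leq2\|Pu\|$, and the first inequality of the proposition follows.

Now let $\Dom_0$ be any domain with $\lambda\in\resolv A_{\Dom_0}$, and define $B_0$, $P_0$, $r_0$ accordingly. Both $P$ and $P_0$ project on $\KK_\lambda$ and vanish on $\Dom_{\min}=\ker\pi$, so $P=P_0P=P_0\pi P\pi$. By \eqref{Projection}, $PB_0=B_0-B$. Therefore
\begin{equation*}
B=B_0-P_0(\pi P\pi)B_0.
\end{equation*}
Applying \eqref{Bounds} to $P_0$ and $B_0$ yields $r\leq r_0+(1+2r_0)^2p_\Dom(\lambda)$. Take the infimum over $\Dom_0$.
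\end{proof}

Since $\beta\leq r_\Dom$, we obtain:

\begin{corollary}\label{Criterion}
A closed sector $\Lambda$ is a sector of minimal growth for $A_\Dom$ if and only if there is $R>0$ such that $\Lambda_R\subset\resolv A_\Dom$ and both $\beta$ and $p_\Dom$ are bounded on $\Lambda_R$.
\end{corollary}

\section{Resolvents on the model cone}\label{sec-Model}

For the model operator the bound on $\beta$ is automatic.

\begin{theorem}[Gil, Krainer, and Mendoza]\label{ThmWedge}
Let $\Dom$ be a domain for $A_\wedge$, and let $\Lambda$ be a closed sector with $\Lambda\minus0\subset\bgres A_\wedge$. For $\Lambda$ to be a sector of minimal growth for $A_{\wedge,\Dom}$ it is necessary and sufficient that, for some $C$, $R>0$, every $\lambda\in\Lambda_R$ belong to $\resolv A_{\wedge,\Dom}$ and satisfy
\begin{equation}\label{CondWedge}
\big\|\pi_{\wedge,\max}\,\pi_{\KK_{\wedge,\hat\lambda},\kappa_{|\lambda|^{1/m}}^{-1}\Dom}\big|_{\Sing_{\wedge,\max}}\big\|_{\L(\Dom_{\wedge,\max})}\leq C.
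\end{equation}
\end{theorem}

This contains \cite[Theorem 8.7]{GKM1}, where it is also assumed that $A$ is $c$-elliptic, that $\Lambda\minus0$ lies in one component of $\bgres A_\wedge$, and that $A_{\wedge,\Dom}-\lambda$ has index $0$ on that component.

\begin{proof}
By \eqref{Homogeneity}, the left side of \eqref{CondWedge} is $p_\Dom(\lambda)$. By \eqref{Homogeneity} and \eqref{Scaling}, $\beta(\lambda)=\beta(\hat\lambda)$. In view of Corollary \ref{Criterion}, it suffices to bound $\beta$ on the compact set $\{\lambda\in\Lambda:|\lambda|=1\}$. Each point of this set lies in $\resolv A_{\wedge,\Dom_0}$ for some domain $\Dom_0$, so it has a neighborhood on which $\beta\leq r_{\Dom_0}$ is bounded. Finitely many such neighborhoods cover the set.
\end{proof}

\begin{remark}
The proof controls every rate of growth, not only the minimal one. If $\beta_0$ is the supremum of $\beta$ on $\Lambda\minus0$, then Proposition \ref{Comparison} gives
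\begin{equation*}
\tfrac14\big(1+p_\Dom(\lambda)\big)\leq1+|\lambda|\,\|B_{\wedge,\Dom}(\lambda)\|\leq(1+2\beta_0)^2\big(1+p_\Dom(\lambda)\big)
\end{equation*}
for all domains $\Dom$ and all nonzero $\lambda\in\Lambda\cap\resolv A_{\wedge,\Dom}$.
\end{remark}

\section{Resolvents on the compact manifold}\label{sec-M}

On $M$ the bound on $\beta$ is part of the criterion, where it is expressed by means of two canonical one-sided inverses. Let $\lambda\in\bgres A$, and pick any domain $\Dom$ with $\lambda\in\resolv A_\Dom$. The space $\RR_\lambda=(A-\lambda)\Dom_{\min}$ is closed, being the preimage of $\Dom_{\min}$ under the continuous map $B_\Dom(\lambda):H\to\Dom_{\max}$. Let $\pi_{\RR_\lambda}$ be the orthogonal projection on $\RR_\lambda$ in $H$, and $\pi_{\KK_\lambda}$ the orthogonal projection on $\KK_\lambda$ in $\Dom_{\max}$. Then
\begin{equation}\label{MinMax}
B_{\min}(\lambda)=B_\Dom(\lambda)\pi_{\RR_\lambda},\qquad B_{\max}(\lambda)=(I-\pi_{\KK_\lambda})B_\Dom(\lambda)
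\end{equation}
are, respectively, the left inverse of $A-\lambda$ on $\Dom_{\min}$ that vanishes on $\RR_\lambda^\perp$, and the right inverse of $A-\lambda$ on $\Dom_{\max}$ whose range is orthogonal to $\KK_\lambda$ in $\Dom_{\max}$. These properties determine the two operators. Hence they do not depend on $\Dom$, and they are the ones used in \cite{GKM1}.

\begin{theorem}[Gil, Krainer, and Mendoza]\label{ThmM}
Let $\Dom$ be a domain for $A$, and let $\Lambda$ be a closed sector. For $\Lambda$ to be a sector of minimal growth for $A_\Dom$ it is necessary and sufficient that, for some $C$, $R>0$, every $\lambda\in\Lambda_R$ belong to $\resolv A_\Dom$ and satisfy
\begin{equation}\label{CondMinMax}
\|B_{\min}(\lambda)\|\leq C/|\lambda|,\qquad\|B_{\max}(\lambda)\|\leq C/|\lambda|,
\end{equation}
and, with $\varrho=|\lambda|^{1/m}$,
\begin{equation}\label{CondM}
\big\|\pi_{\varrho,\max}\,\pi_{\KK_{\varrho,\hat\lambda},\kappa_\varrho^{-1}\Dom}\big|_{\Sing_{\varrho,\max}}\big\|_{\L(\Dom_{\varrho,\max})}\leq C.
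\end{equation}
\end{theorem}

This contains \cite[Theorem 9.4]{GKM1}, where $A$ is $c$-elliptic and $A_\Dom$ has index $0$. All that remains is to identify \eqref{CondMinMax} with a bound on $\beta$. The lemma that does so is a quantitative form of \cite[Lemmas 5.6 and 9.13]{GKM1}.

\begin{lemma}\label{BetaMinMax}
If $\lambda\in\bgres A$ and $|\lambda|\geq1$, then
\begin{equation*}
\beta(\lambda)\leq|\lambda|\big(\|B_{\min}(\lambda)\|+\|B_{\max}(\lambda)\|\big)\leq1+4\beta(\lambda).
\end{equation*}
\end{lemma}

\begin{proof}
The operator $B_0=B_{\min}(\lambda)+B_{\max}(\lambda)(I-\pi_{\RR_\lambda})$ satisfies $(A-\lambda)B_0=I$ on $H$ and $B_0(A-\lambda)=I$ on $\Dom_{\min}$. Its range is therefore a domain $\Dom_0$, and $B_0=B_{\Dom_0}(\lambda)$. This gives the first inequality.

For the second, take any $\Dom$ with $\lambda\in\resolv A_\Dom$ and put $r=r_\Dom(\lambda)$. If $u=B_\Dom(\lambda)f$ and $k=\pi_{\KK_\lambda}u$, then
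\begin{equation*}
|\lambda|\,\|k\|=\|Ak\|\leq\|k\|_A\leq\|u\|_A\leq\|u\|+\|f+\lambda u\|\leq(1+2r)\|f\|.
\end{equation*}
So \eqref{MinMax} gives $|\lambda|\,\|B_{\min}(\lambda)\|\leq r$ and $|\lambda|\,\|B_{\max}(\lambda)\|\leq1+3r$. Add these and take the infimum over $\Dom$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmM}]
We may always increase $R$, so let $R\geq1$ and $\Lambda_R\subset\resolv A_\Dom$. By Lemma \ref{BetaMinMax}, \eqref{CondMinMax} holds on $\Lambda_R$ for some $C$ exactly when $\beta$ is bounded there. The left side of \eqref{CondM} is $p_\Dom(\lambda)$. The theorem now follows from Corollary \ref{Criterion}.
\end{proof}

\end{document}
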